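\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{An Erd\H{o}s--Stone theorem for families with excluded subposets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Erd\H{o}s, a family of subsets of $[n]$ that is larger than the $r$ middle levels contains a chain of $r+1$ sets. We prove that an excess of $n^{-\varepsilon}\binom{n}{\lfloor n/2\rfloor}$ sets forces any prescribed series--parallel blow-up of this chain, as an induced and rank-preserving subposet. This determines $La(n,P)$ and its induced version asymptotically for a class of posets of every height. The class contains the tree posets of Bukh and of Boehnlein and Jiang, the partite posets of Lu, and posets of any height whose Hasse diagrams have arbitrarily large minimum degree. We also prove that the Lubell bound for posets with a least and a greatest element holds asymptotically for all their blow-ups. The proofs rest on a method for duplicating one element of the ground set at a time.
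\end{abstract}

\section{Introduction}

We study how large a family of subsets of $[n]=\{1,\dots,n\}$ has to be before it must contain a given pattern of inclusions.

\begin{definition}
A \emph{copy} of a finite poset $P$ in a family $\F$ is an injection $f:P\to\F$ such that $a<b$ implies $f(a)\subset f(b)$. The copy is \emph{induced} if the converse implication also holds. We write $La(n,P)$ for the largest size of a family of subsets of $[n]$ with no copy of $P$, and $La^*(n,P)$ for the largest size of one with no induced copy. If $P$ is graded, a copy is \emph{rank-preserving} when elements of equal rank go to sets of equal size. The \emph{height} of $P$ is the number of elements in a longest chain.
\end{definition}

The subject starts from the following extension of Sperner's theorem.

\begin{theorem}[Erd\H{o}s \cite{Erd}]\label{erdos}
A family of subsets of $[n]$ with no chain of $r+1$ sets is no larger than the union of the $r$ largest levels.
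\end{theorem}

\begin{notation}
We put $M=\binom{n}{\lfloor n/2\rfloor}$. We write $e(P)$ for the largest $m$ such that no union of $m$ consecutive levels of any Boolean lattice contains a copy of $P$.
\end{notation}

The middle levels show that $La(n,P)\ge(e(P)-O(1/n))M$. Bukh \cite{Bukh} and Griggs and Lu \cite{GLu} conjectured that
\begin{equation}\label{conj}
La(n,P)=(e(P)+o(1))M
\end{equation}
for every $P$. Ellis, Ivan and Leader \cite{EIL} disproved this, and Tompkins \cite{Tom} showed that it fails even for the four-element diamond. The problem is therefore to find out which posets satisfy \eqref{conj}.

There are three main groups of positive results, each with its own method.
\begin{itemize}
\item Bukh \cite{Bukh} proved \eqref{conj} for posets whose Hasse diagram is a tree. Boehnlein and Jiang \cite{BJ} proved the induced version.
\item Griggs and Lu \cite{GLu} and Lu \cite{Lu} proved it for posets of height two that are represented by partite hypergraphs.
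\item Griggs, Li and Lu \cite{GLL} and Burcsi and Nagy \cite{BN} obtained exact results for many posets by averaging over chains and double chains.
\end{itemize}

Here we prove a theorem that brings these lines together. Its model is the Erd\H{o}s--Stone theorem, by which a graph slightly too dense to avoid a clique contains a large blow-up of that clique. The obvious blow-up of a chain does not work: replacing the middle element of a three-element chain by $t$ incomparable elements raises $e(P)$ to about $\log_2t$. We duplicate elements of the \emph{ground set} instead. This can be done in two ways, in parallel and in series, and the two may be mixed freely.

Theorem \ref{chainthm} says that the bound of Theorem \ref{erdos} holds asymptotically for every poset obtained from a chain in this way, even for induced and rank-preserving copies. Theorem \ref{lubellthm} gives a corresponding bound for blow-ups of arbitrary posets with a least and a greatest element. The consequences for \eqref{conj} are collected in Theorem \ref{main}. They give a sufficient condition only. We do not characterize the posets satisfying \eqref{conj}, and we make no progress on the diamond or on the crowns with six and ten elements.

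We use Lubell's chain method \cite{Lub} in probabilistic form. A \emph{random chain} consists of the initial segments $C_t=\{a_1,\dots,a_t\}$ of a uniformly random ordering $a_1,\dots,a_n$ of $[n]$. The expected number of members of $\F$ on it is
\[
\ell(\F)=\sum_{F\in\F}\binom{n}{|F|}^{-1}\ge\frac{|\F|}{M}.
\]
A set is \emph{central} if its size differs from $n/2$ by at most $n^{2/3}$. By Chernoff's inequality only $o(M/n)$ sets are not central. Throughout, $n$ is large in terms of all fixed parameters. We abbreviate $A\cup\{x\}$ and $A\setminus\{x\}$ to $A+x$ and $A-x$.

\section{The method of cloning}

We first describe the posets that we shall find.

\begin{definition}
A \emph{formula} is a single variable, or an expression $\Psi\vee\Psi'$ or $\Psi\wedge\Psi'$, where $\Psi$ and $\Psi'$ are formulas with no common variable. Certain sets of variables are called \emph{lower} and \emph{upper} sets of the formula. The formula $x$ has the lower set $\emptyset$ and the upper set $\{x\}$. For the other two cases, let $S,S'$ range over the lower sets and $T,T'$ over the upper sets of $\Psi,\Psi'$ respectively.
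\begin{center}
\begin{tabular}{c|c|c}
 & lower sets & upper sets\\ \hline
$\Psi\vee\Psi'$ & $S\cup S'$ & $T\cup S'$ and $S\cup T'$\\
$\Psi\wedge\Psi'$ & $T\cup S'$ and $S\cup T'$ & $T\cup T'$
\end{tabular}
\end{center}
An \emph{edge} of a formula is a pair $S\subset T$ with $S$ lower and $T$ upper.
\end{definition}

By induction, all lower sets have the same size, the upper sets have one more element, and each of these sets belongs to an edge. If we read $\wedge$ and $\vee$ as series and parallel connection of two-terminal networks, the upper sets are the spanning trees. The lower sets are the spanning forests with two components, each containing one terminal.

\begin{definition}
Let $\Phi=(\Phi_1,\dots,\Phi_r)$, $r\ge1$, be formulas on disjoint sets of variables. A choice of an edge $S_i\subset T_i$ of each $\Phi_i$ gives a \emph{flag} $(A_0,\dots,A_r)$, where
\[
A_j=T_1\cup\dots\cup T_j\cup S_{j+1}\cup\dots\cup S_r .
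\]
The poset $R(\Phi)$ consists of all sets occurring in flags, ordered by inclusion. It is graded of height $r+1$, and $A_j$ has rank $j$. We call it a \emph{series--parallel blow-up} of the chain.
\end{definition}

If every $\Phi_i$ is a single variable, then $R(\Phi)$ is a chain. As a second example, let
\begin{equation}\label{partite}
\Psi_k=\bigwedge_{i=1}^k\ \bigvee_{j=1}^k x_{ij}.
\end{equation}
Then $R(\Psi_k)$ consists of the edges of a complete $k$-partite $k$-uniform hypergraph and their subsets of size $k-1$. If every $\Phi_i$ is a copy of $\Psi_k$, then the Hasse diagram of $R(\Phi)$ has minimum degree $k$.

\begin{definition}
To \emph{clone} a variable $x$ is to replace it by $x\vee x'$ (in parallel) or by $x\wedge x'$ (in series), where $x'$ is a new variable. For a set $A$ of old variables, let $A'$ be $A$ with $x$ renamed $x'$. Put
\[
\begin{array}{lll}
\alpha(A)=A, & \alpha'(A)=A' & \text{in the parallel case,}\\
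\alpha(A)=A+x', & \alpha'(A)=A'+x & \text{in the series case.}
\end{array}
\]
\end{definition}

Every formula arises from a single variable by repeated cloning. The flags after a cloning are exactly the images of the old flags under $\alpha$ and $\alpha'$. Indeed, in the parallel case one of $x,x'$ is absent from both ends of any edge, and in the series case one of them is present at both ends.

Duplicating a vertex by the Cauchy--Schwarz inequality goes back to Erd\H{o}s's theorem on partite hypergraphs \cite{Erd64}, which was applied to the hypercube by Conlon \cite{Con} and to posets by Lu \cite{Lu}. We shall carry out both kinds of cloning inside a collection of chains. The idea of embedding a poset into such a collection is Bukh's \cite{Bukh}.

\begin{definition}
Let $\C$ be a collection of chains $F_0\subsetneq\dots\subsetneq F_r$ of central sets. The numbers $|F_i|-|F_{i-1}|$ are the \emph{gaps} of such a chain. The \emph{weight} of $\C$ is the probability that a random chain contains a member of $\C$.

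A \emph{labelling} $\psi$ assigns to each element of $[n]$ a monotone Boolean function of the variables of $\Phi$, possibly a constant. Its \emph{profile} records how many times each function is used. The \emph{cell} of a variable $x$ is the set of elements labelled by the function $x$. For a set $A$ of variables, $\psi[A]$ is the set of elements whose label is true when exactly the variables in $A$ are true.

We say that $\psi$ \emph{realizes} $\Phi$ in $\C$ if $(\psi[A_0],\dots,\psi[A_r])\in\C$ for every flag. It is an \emph{$\eta$-realization} if, in addition, all these chains have the same sizes $s_0<\dots<s_r$, and each variable of $\Phi_i$ has a cell of size at least $(1-\eta)(s_i-s_{i-1})$. We always take $0<\eta\le1/2$.
\end{definition}

The map $A\mapsto\psi[A]$ is monotone. The set $\psi[A]$ contains the cell of $x$ if $x\in A$ and is disjoint from it otherwise. Hence an $\eta$-realization gives an induced, rank-preserving copy of $R(\Phi)$.

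The first lemma shows that inside long gaps we can clone at any polynomial density. For $I\subseteq[r]$, let $\Phi^I$ be obtained from $\Phi$ by replacing $\Phi_i$ with a single variable $x_i$ for each $i\in I$.

\begin{lemma}\label{long}
Given $\Phi$, $\eta$ and $K>0$, there is a positive integer $\gamma$ with the following property. Let $I\subseteq[r]$. Suppose that all chains in $\C$ have sizes $s_0<\dots<s_r$, where $s_i-s_{i-1}\ge\gamma$ for $i\in I$. Fix a profile for $\Phi^I$ in which each constant is used at least $n/3$ times and, for all $i$, each variable of the $i$-th formula has a cell of size $s_i-s_{i-1}$. If a proportion at least $n^{-K}$ of the labellings with this profile realize $\Phi^I$ in $\C$, then $\Phi$ has an $\eta$-realization in $\C$.
\end{lemma}

\begin{proof}
Let $m$ be the number of variables of $\Phi$. Put $\theta=\eta/m$, $K_0=K$ and $K_{k+1}=2K_k+1$, and choose $\gamma\ge8K_m/\theta$. We pass from $\Phi^I$ to $\Phi$ by fewer than $m$ clonings. We claim that after $k$ of them there is a profile with these properties:
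\begin{itemize}
\item a proportion at least $n^{-K_k}$ of its labellings realize the current formulas;
\item each variable of the $i$-th formula has a cell of size between $(1-\theta)^k(s_i-s_{i-1})$ and $s_i-s_{i-1}$;
\item each constant is used at least $n/3-2kn^{2/3}$ times.
\end{itemize}
Since $(1-\theta)^m\ge1-\eta$, this suffices.

Suppose that the next cloning replaces $x$ by $x\circ x'$. Let $\kappa=0$ if $\circ$ is $\vee$, and $\kappa=1$ if $\circ$ is $\wedge$. The size $a$ of the cell of $x$ satisfies $\gamma/2\le a\le2n^{2/3}$. Take a uniformly random labelling $\psi$ with the current profile. Let $X$ be the cell of $x$, and let $U$ be the set of elements labelled $x$ or $\kappa$, so that $|U|\ge n/4$. Choose a uniformly random $a$-subset $X'$ of $U$. Let $\psi'$ agree with $\psi$ outside $U$, and label $X'$ by $x$ and $U\setminus X'$ by $\kappa$.

Given $U$ and the labels outside it, $\psi$ and $\psi'$ are independent and identically distributed. By Cauchy--Schwarz, both are realizations with probability at least $n^{-2K_k}$. On the other hand, with $b=\lceil\theta a\rceil$,
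\[
\PP(|X\cap X'|\ge\theta a)\le\binom ab\Bigl(\frac{4a}{n}\Bigr)^b
\le\bigl(2^{1/\theta}\cdot8n^{-1/3}\bigr)^b\le n^{-\theta a/4}\le n^{-K_{k+1}}.
\]
As $n^{-2K_k}\ge2n^{-K_{k+1}}$, we can condition on some value of $|X\cap X'|$ below $\theta a$ so that both are realizations with probability at least $n^{-K_{k+1}}$.

Define a labelling $\chi$ as follows. The sets $X\setminus X'$, $X'\setminus X$, $X\cap X'$ and $U\setminus(X\cup X')$ get the labels $x$, $x'$, $x\circ x'$ and $\kappa$. Outside $U$, substitute $x\circ x'$ for $x$ in the old label. Then
\[
\chi[\alpha(A)]=\psi[A]\qquad\text{and}\qquad\chi[\alpha'(A)]=\psi'[A]
\]
for every $A$. So $\chi$ realizes the new formulas whenever $\psi$ and $\psi'$ realize the old ones. After the conditioning, the profile of $\chi$ is fixed. Its distribution is invariant under permutations of $[n]$, so it is uniform on that profile. The cells of $x$ and $x'$ have at least $(1-\theta)a$ elements, the other cells are unchanged, and the constant $\kappa$ loses at most $a$ elements. This proves the claim.
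\end{proof}

A short gap requires a much larger density, and we cannot afford to fix the sizes $s_j$, because a family may be spread over many levels. We must instead show that the two clones often choose the same levels. For this we need a weak form of bounded height.

\begin{definition}
Let $h\ge2$ and $g\ge1$ be integers. A family $\F$ of central sets is \emph{$(h,g)$-tame} if, with probability at least $1-n^{-4h}$, a random chain does not contain $h$ members of $\F$ whose sizes differ pairwise by at least $g$. A set $Z\subseteq[n]$ is \emph{$d$-light} if $Z+y\in\F$ for at most $dn$ elements $y\notin Z$.
\end{definition}

If $\F$ is tame, then a random chain contains $gh$ or more members of $\F$ with probability at most $n^{-4h}$. In particular $\ell(\F)\le gh+1$.

\begin{lemma}\label{light}
Let $\F$ be $(h,g)$-tame and let $1/n\le d\le1$. The expected number $\Lambda$ of indices $t$ such that $C_t$ is $d$-light and $C_{t+1}\in\F$ is $O_{h,g}(\sqrt d)$.
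\end{lemma}

\begin{proof}
Put $w=\lceil d^{-1/2}\rceil$. Call a pair $(t,u)$ a \emph{near hit} if $C_t$ is $d$-light, $t<u\le t+w$ and $C_t+a_u\in\F$. Since $\F$ is central, this can happen only for $t+w\le2n/3$. Given $C_t$, each later element $a_u$ is uniform on the complement of $C_t$. So the expected number of near hits is $w\Lambda$, and it is enough to bound this number by a constant.

Call $u$ \emph{marked} if $(t,u)$ is a near hit for some $t$. Given $a_1,\dots,a_{u-1}$, at most $wdn$ values of $a_u$ make $u$ marked. Hence $u$ is marked with conditional probability at most $3wd$. Let $u_1$ be the first marked index, and let $u_{i+1}$ be the first marked index that is at least $u_i+w+g$. Every marked index lies in one of the windows $[u_i,u_i+w+g)$. Since $u_i$ is a stopping time, the expected number of marked indices in the $i$-th window is at most
\[
1+3wd(w+g)\le1+12(1+g).
\]

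We exclude two events. The first is that $u_h$ exists. In that case choose near hits $(t_i,u_i)$ for $1\le i\le h$, and note that $t_{i+1}\ge u_i+g$. Exchange the elements in positions $t_i+1$ and $u_i$ for each $i$. The new chain contains the $h$ members $C_{t_i}+a_{u_i}$ of $\F$, and their sizes differ by at least $g$. For fixed positions the exchange is a bijection on orderings. So this event has probability at most $n^{2h}n^{-4h}$.

The second event is that some $u$ is the second entry of at least $gh$ near hits. Moving $a_u$ to the front then gives a chain with at least $gh$ members of $\F$. So this event has probability at most $n\cdot n^{-4h}$.

There are never more than $n^2$ near hits, so these two events contribute at most $1$ to the expectation. Therefore
\[
w\Lambda\le gh(h-1)(13+12g)+1.\qedhere
\]
\end{proof}

\begin{definition}
A \emph{pattern} $\Pi$ on a finite set $V$ of variables is a nonempty set of sequences $A_0\subseteq\dots\subseteq A_r$ of subsets of $V$. Choose a uniformly random injection $\iota:V\to[n]$ and a uniformly random ordering of $[n]\setminus\iota(V)$, with initial segments $D_t$. A \emph{witness} is a sequence $t_0\le\dots\le t_r$ such that
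\[
\bigl(D_{t_0}\cup\iota(A_0),\dots,D_{t_r}\cup\iota(A_r)\bigr)\in\C
\qquad\text{for every }(A_0,\dots,A_r)\in\Pi .
\]
We write $p(\Pi)$ for the probability that a witness exists. Cloning a variable turns $\Pi$ into the pattern $\alpha(\Pi)\cup\alpha'(\Pi)$.
\end{definition}

\begin{lemma}\label{short}
Fix $h$, $g$, a pattern $\Pi$ and $0<\beta\le1/(3r+6)$, and let $\Pi'$ be obtained from $\Pi$ by one cloning. Suppose that the chains in $\C$ consist of members of an $(h,g)$-tame family $\F$. If $p(\Pi)\ge n^{-\beta}$, then $p(\Pi')\ge n^{-(3r+6)\beta}$.
\end{lemma}

\begin{proof}
Complementing all sets, and reversing all sequences and the random ordering, preserves tameness and the value of $p$. It also interchanges the two kinds of cloning. So we may assume that a variable $x$ is cloned in parallel. Write $p=p(\Pi)$.

Let $\omega$ consist of the restriction of $\iota$ to $V-x$ and the first $s=\lfloor2n/3\rfloor$ elements of the ordering. Let $Y$ be the set of elements of $[n]$ not used in $\omega$, so that $|Y|\ge n/4$. Given $\omega$, the element $y=\iota(x)$ is uniform on $Y$. Every witness has $t_r\le s$, so the witnesses depend only on $(\omega,y)$. In the experiment defining $p(\Pi')$, the corresponding data $\omega$ have the same distribution, and $(\iota(x),\iota(x'))$ is a uniformly random pair $(y,y')$ of distinct elements of $Y$. A common witness for $(\omega,y)$ and $(\omega,y')$ is a witness for $\Pi'$.

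Fix one sequence $(A_0,\dots,A_r)\in\Pi$, and put $Z_{j,t}=D_t\cup\iota(A_j-x)$ for $t\le s$. Let $d=cp^2$ for a small constant $c>0$, so that $1/n\le d\le 1$. Define sets of indices, depending only on $\omega$, by
\[
J_j=\begin{cases}
\{t: Z_{j,t}\in\F\}&\text{if }x\notin A_j,\\
\{t: Z_{j,t}\text{ is not $d$-light}\}&\text{if }x\in A_j.
\end{cases}
\]

Each $Z_{j,t}$ is a uniformly random set of its size. Adding a random new element to a set that is not $d$-light gives a member of $\F$ with probability at least $d$. Thus in both cases $\E|J_j|\le\ell(\F)/d$. By Markov's inequality there is $B=O(p^{-3})$ such that, except with probability $p/4$, all $J_j$ have size at most $B$.

If $x\notin A_j$, every witness has $t_j\in J_j$. If $x\in A_j$, then for each $t$ the pair $(Z_{j,t},Z_{j,t}+y)$ is distributed like two consecutive sets of a random chain. So by Lemma \ref{light}, the probability that some witness has $t_j\notin J_j$ is $O(\sqrt d)$. We choose $c$ so that the sum of these probabilities over $j$ is at most $p/4$.

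Consequently, with probability at least $p/2$, all $J_j$ have size at most $B$ and there is a witness in $J_0\times\dots\times J_r$. Let $q(\omega)$ be the proportion of $y\in Y$ for which this happens. Choosing one such witness for each of these $y$ divides them into at most $B^{r+1}$ classes. Two applications of Cauchy--Schwarz give
\[
p(\Pi')\ge\frac{\E\,q(\omega)^2}{B^{r+1}}-\frac4n\ge c'p^{3r+5}-\frac4n
\]
for a constant $c'>0$. This is at least $n^{-(3r+6)\beta}$.
\end{proof}

We now combine the two ways of cloning.

\begin{lemma}\label{embed}
Let $\Phi$ and $\eta$ be given.
\begin{enumerate}
\item[(a)] For every $K>0$ there is an integer $g$ such that $\Phi$ has an $\eta$-realization in every collection $\C$ of weight at least $n^{-K}$ whose gaps are all at least $g$.
\item[(b)] There is $\varepsilon>0$ such that, for all fixed $h\ge r+1$ and $g$, $\Phi$ has an $\eta$-realization in every collection $\C$ of weight at least $n^{-\varepsilon}$ whose sets belong to an $(h,g)$-tame family.
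\end{enumerate}
\end{lemma}

\begin{proof}
(a) For some $s_0<\dots<s_r$, the collection $\C$ contains a proportion at least $n^{-K-r-2}$ of all chains with these sizes. Such a chain corresponds to the labelling that gives $F_0$ the label $1$, gives $F_i\setminus F_{i-1}$ the label $x_i$, and gives the other elements the label $0$. Apply Lemma \ref{long} with $I=[r]$.

(b) Let $\F$ be the tame family, let $m$ be the number of variables of $\Phi$, and let $\gamma$ be given by Lemma \ref{long} for $K=r+2$. Put $\varepsilon=\frac14(3r+6)^{-\gamma m}$. At the cost of a factor $\gamma^r$ in the weight, we may assume that there are a set $I\subseteq[r]$ and numbers $b_i<\gamma$ such that every chain in $\C$ has $i$-th gap at least $\gamma$ for $i\in I$, and exactly $b_i$ for $i\notin I$.

Take disjoint sets $V_i$ of variables, with $|V_i|=b_i$ for $i\notin I$ and $V_i=\emptyset$ for $i\in I$. Let $\Pi_0$ consist of the single sequence $A_j=V_1\cup\dots\cup V_j$. Let $W$ be the number of its witnesses. For fixed $t_0\le\dots\le t_r$, the sets $D_{t_j}\cup\iota(A_j)$ form a uniformly random chain with sizes $t_j+|A_j|$. Every sequence of sizes occurring in $\C$ has this form. Hence $\E W$ is at least the weight of $\C$.

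For each $j$, the sets $D_t\cup\iota(A_j)$ are distributed as a part of a random chain. Except with probability $n^{-4h}$, fewer than $gh$ of them lie in $\F$. Therefore
\[
\gamma^{-r}n^{-\varepsilon}\le\E W\le(gh)^{r+1}p(\Pi_0)+(r+1)(n+1)^{r+1}n^{-4h},
\]
and so $p(\Pi_0)\ge n^{-2\varepsilon}$.

By fewer than $\gamma m$ clonings, turn each variable in each $V_i$ into its own copy of $\Phi_i$. A sequence of the resulting pattern $\Pi$ is obtained by choosing an edge in each of these copies. The edge chosen in a copy of $\Phi_i$ contributes its lower end to the terms with $j<i$ and its upper end to those with $j\ge i$. Lemma \ref{short} gives $p(\Pi)\ge n^{-1/2}$. So some fixed sequence $t_0\le\dots\le t_r$ is a witness with probability at least $n^{-r-2}$.

With this witness, all sequences of $\Pi$ give chains with the same sizes $s_0<\dots<s_r$. For $i\notin I$ the variables already account for the whole gap $b_i$, so $t_i=t_{i-1}$. Now label $[n]$ as follows.
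\begin{itemize}
\item The elements of $D_{t_0}$ get the label $1$.
\item For $i\in I$, the elements of $D_{t_i}\setminus D_{t_{i-1}}$ get the label $x_i$.
\item For $i\notin I$ and each variable $z$ of $\Phi_i$, the images under $\iota$ of the $b_i$ copies of $z$ get the label $z$.
\item All other elements get the label $0$.
\end{itemize}
This labelling is uniform on a profile of the kind required in Lemma \ref{long}. It realizes $\Phi^I$ whenever $(t_0,\dots,t_r)$ is a witness, as we see by choosing the same edge in all copies of each $\Phi_i$. Lemma \ref{long}, applied to the chains of $\C$ with sizes $s_0,\dots,s_r$, finishes the proof.
\end{proof}

\section{Upper estimates for blown-up posets}

Our first estimate is the Erd\H{o}s--Stone theorem for chains.

\begin{theorem}\label{chainthm}
For every $\Phi=(\Phi_1,\dots,\Phi_r)$ there is $\varepsilon>0$ such that, for large $n$, every family $\F$ of subsets of $[n]$ with
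\begin{equation}
|\F|\ge(r+n^{-\varepsilon})\binom{n}{\lfloor n/2\rfloor}
\end{equation}
contains an induced, rank-preserving copy of $R(\Phi)$.
\end{theorem}

\begin{proof}
Put $h=r+1$ and $\eta=1/2$. Let $g$ be given by Lemma \ref{embed}(a) for $K=4h$, and let $2\varepsilon$ be the constant of Lemma \ref{embed}(b). After discarding the sets that are not central, we have $\ell(\F)\ge r+n^{-\varepsilon}/2$.

If $\F$ is not $(h,g)$-tame, then its chains of $r+1$ sets with all gaps at least $g$ have weight more than $n^{-4h}$. Lemma \ref{embed}(a) gives the required copy.

If $\F$ is tame, let $q$ be the weight of the collection of all its chains of $r+1$ sets. Then
\[
\ell(\F)\le r+ghq+(n+1)n^{-4h}.
\]
Hence $q\ge n^{-2\varepsilon}$, and Lemma \ref{embed}(b) gives the required copy.
\end{proof}

Next we replace the steps of the chain by arbitrary posets.

\begin{definition}
A poset $Q$ is \emph{bounded} if it has a least and a greatest element and these are distinct. Deleting them leaves the \emph{interior} $Q^\circ$. As in \cite{BN}, for bounded posets $Q_1,\dots,Q_r$ we form $Q=Q_1\otimes\dots\otimes Q_r$ by identifying the greatest element of each factor with the least element of the next.

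The \emph{blow-up} $Q(\Phi)$ of this product is obtained from $R(\Phi)$ as follows. For every pair $A\subset B$ of ranks $i-1$ and $i$, add a new copy of $Q_i^\circ$ above $A$ and below $B$. Then take the transitive closure.

For a bounded poset $Q$, its \emph{Lubell bound} $\lambda(Q)$ is the supremum of $\ell(\G)$ over all families $\G$ with no copy of $Q$, on all finite ground sets.
\end{definition}

The two-element chain has $\lambda=1$. If $Q^\circ$ is not empty, then
\begin{equation}\label{inner}
\lambda(Q)=2+\sup\{\ell(\G):\G\text{ consists of nonempty proper subsets and has no copy of }Q^\circ\}.
\end{equation}
For one inequality, add the empty set and the ground set to $\G$. For the other, take a family with no copy of $Q$ and condition on its smallest and largest members on a random chain. The part of the chain between them remains uniform, and the members strictly between them contain no copy of $Q^\circ$. This conditioning is the min--max partition of Griggs, Li and Lu \cite{GLL}, and we use it again below.

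\begin{theorem}\label{lubellthm}
Let $Q=Q_1\otimes\dots\otimes Q_r$, where the $Q_i$ are arbitrary bounded posets. For every $\Phi=(\Phi_1,\dots,\Phi_r)$,
\begin{equation}
La(n,Q(\Phi))\le\bigl(\lambda(Q_1)+\dots+\lambda(Q_r)+o(1)\bigr)\binom{n}{\lfloor n/2\rfloor}.
\end{equation}
\end{theorem}

\begin{proof}
Write $\lambda_i=\lambda(Q_i)$ and fix $0<\delta<1$. Suppose that a family $\F$ of central sets has no copy of $Q(\Phi)$ and that
\[
\ell(\F)\ge\lambda_1+\dots+\lambda_r+(2r+1)\delta .
\]
It suffices to derive a contradiction for large $n$. Put $h=|Q(\Phi)|$. Then $\F$ has no chain of $h$ sets, so it is $(h,1)$-tame and $\ell(\F)<h$.

Let $S\subsetneq T$ be members of $\F$. If $Q_i^\circ$ is empty, we call every such pair \emph{$i$-rich}. Otherwise the pair is $i$-rich if a random maximal chain from $S$ to $T$ contains, on average, more than $\lambda_i-2+\delta$ members of $\F$ other than its ends. Let $\C$ be the collection of chains $F_0\subsetneq\dots\subsetneq F_r$ in which $(F_{i-1},F_i)$ is $i$-rich for each $i$. We first show that the weight of $\C$ is bounded away from zero.

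Put $c=\delta/h^2$ and $\F_0=\F$. Let $\F_i$ consist of those $T\in\F$ for which a random maximal chain from $\emptyset$ to $T$ contains, with probability at least $c$, some $S\in\F_{i-1}$ with $(S,T)$ $i$-rich. Consider $\G=\F_{i-1}\setminus\F_i$. A random chain contains an $i$-rich pair of members of $\G$ with probability at most $c\,\ell(\G)\le ch$.

Group the chains that meet $\G$ according to their smallest and largest members $S,T$ in $\G$. The groups in which $(S,T)$ is $i$-rich contribute at most $ch^2=\delta$ to $\ell(\G)$. In every other group, including those with $S=T$, the average number of members of $\G$ is at most $\lambda_i+\delta$. Hence $\ell(\G)\le\lambda_i+2\delta$. Summing over $i$ gives $\ell(\F_r)\ge\delta$.

Given that a random chain passes through $S$, its part below $S$ is uniform. So by induction on $i$, if $T\in\F_i$, then a random maximal chain from $\emptyset$ to $T$ contains on average at least $c^i$ sequences $F_0\subsetneq\dots\subsetneq F_i=T$ whose $j$-th step is $j$-rich for each $j$. Thus a random chain contains on average at least $c^r\delta$ members of $\C$. It never contains more than $2^h$, so the weight of $\C$ is at least $2^{-h}c^r\delta$.

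Lemma \ref{embed}(b) now gives an $\eta$-realization $\psi$ of $\Phi$ in $\C$ with $\eta=\delta/4$. It remains to add the interiors. Let $A\subset A+x$ have ranks $i-1$ and $i$ in $R(\Phi)$, with $Q_i^\circ$ nonempty. The pair $S=\psi[A]$, $T=\psi[A+x]$ lies in the image of a flag, so it is $i$-rich. Put $b=|T\setminus S|$. The cell $X$ of $x$ is contained in $T\setminus S$ and has size $a\ge(1-\eta)b$.

Say that a set \emph{splits} $X$ if it contains some but not all of $X$. In a random ordering of $T\setminus S$, the expected number of elements before the first element of $X$ is $(b-a)/(a+1)$. The same holds for the number after the last one. So on a random maximal chain from $S$ to $T$, the expected number of sets other than the ends that do not split $X$ is
\[
\frac{2(b-a)}{a+1}\le\frac{2\eta}{1-\eta}\le\delta .
\]
The members of $\F$ between $S$ and $T$ that split $X$ therefore have $\ell$-value more than $\lambda_i-2$, computed on the ground set $T\setminus S$. By \eqref{inner}, they contain a copy of $Q_i^\circ$. Choose such a copy for each pair $A\subset A+x$.

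A set in this copy splits the cell of $x$, contains the cells of the variables in $A$, and misses all other cells. So it determines the pair $(A,x)$. It also differs from the images of the elements of $R(\Phi)$, which split no cell. All the chosen sets are therefore distinct, and they form a copy of $Q(\Phi)$. This is a contradiction.
\end{proof}

\begin{remark}
Burcsi and Nagy \cite{BN} proved that $La(n,P)\le b(P)M$, where $b(P)=(|P|+L(P))/2-1$ and $L(P)$ is the height. Their count of double chains (Lemma 3.2 and the proof of Lemma 2.1 in \cite{BN}) shows that $\ell(\G)\le b(P)$ for every family $\G$ of nonempty proper subsets with no copy of $P$. Since $b(Q^\circ)=b(Q)-2$, equation \eqref{inner} gives
\begin{equation}\label{lb}
\lambda(Q)\le b(Q)
\end{equation}
for bounded $Q$. (For the two-element chain both sides are $1$.) As $b$ is additive under $\otimes$, we obtain $La(n,Q(\Phi))\le(b(Q)+o(1))M$. Thus the double chain bound for $Q$ holds asymptotically for all its blow-ups, however many elements they have.
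\end{remark}

\section{Asymptotically exact results}

We now describe posets for which these estimates are sharp. We start by placing trees in our class.

\begin{lemma}\label{trees}
Let $P$ be a poset of height $r+1\ge2$ whose Hasse diagram is a tree. Then $P$ is an induced subposet of some $R(\Phi_1,\dots,\Phi_r)$. If $P$ is graded, the embedding can be chosen to preserve ranks.
\end{lemma}

\begin{proof}
Choose a strictly increasing map $\rho:P\to\{0,\dots,r\}$, taking the rank function if $P$ is graded. Subdivide the edges of the Hasse diagram, and extend $\rho$, so that $\rho$ changes by one along each edge. The resulting tree poset $P'$ contains $P$ as an induced subposet.

Let $k=|P'|$, and let each $\Phi_i$ be a copy of the formula $\Psi_k$ in \eqref{partite}. An element of $R(\Phi)$ has $k$ upper covers unless its rank is $r$, and $k$ lower covers unless its rank is $0$. Each cover adds or removes a different variable. We can therefore map the vertices of $P'$ one at a time, sending $v$ to a set $f(v)$ of rank $\rho(v)$, so that the edges of the tree go to covers using distinct variables.

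If the path from $u$ to $v$ only goes up, then $f(u)\subseteq f(v)$. If it has a downward step, then the variable of that step lies in $f(u)\setminus f(v)$. So $f$ is an induced embedding.
\end{proof}

We can now state the main result in full.

\begin{theorem}\label{main}
Let $\Phi=(\Phi_1,\dots,\Phi_r)$ be any formulas on disjoint sets of variables.
\begin{enumerate}
\item[(i)] There is $\varepsilon>0$ such that every poset $P$ of height $r+1$ with a copy in $R(\Phi)$ has $e(P)=r$ and
\begin{equation}\label{power}
La(n,P)=\bigl(r+O(n^{-\varepsilon})\bigr)\binom{n}{\lfloor n/2\rfloor}.
\end{equation}
If $P$ has an induced copy in $R(\Phi)$, the same formula holds for $La^*(n,P)$. If $P$ has an induced, rank-preserving copy in $R(\Phi)$, it holds even when only such copies are excluded.
\item[(ii)] Let $Q=Q_1\otimes\dots\otimes Q_r$, where each $Q_i$ is bounded and $\lambda(Q_i)=e(Q_i)$. Let $P$ contain a copy of $Q$ and have a copy in $Q(\Phi)$. Then $e(P)=\sum_ie(Q_i)$ and
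\begin{equation}
La(n,P)=(e(P)+o(1))\binom{n}{\lfloor n/2\rfloor}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
In (i), any $r$ levels contain no copy of $P$, which gives the lower bounds. The upper bounds follow from Theorem \ref{chainthm}.

In (ii), a copy of $Q_i$ spans at least $e(Q_i)+1$ levels, and consecutive factors share one level. Hence $e(P)\ge e(Q)\ge\sum_ie(Q_i)$, as in \cite[Lemma 4.3]{BN}. Theorem \ref{lubellthm} gives $La(n,P)\le(\sum_ie(Q_i)+o(1))M$.

In both parts, the inequality $La(n,P)\ge(e(P)-o(1))M$ then determines $e(P)$.
\end{proof}

The condition $\lambda(Q_i)=e(Q_i)$ is what Griggs and Li \cite{GLi} call uniform L-boundedness. Burcsi and Nagy showed that $e=b$ for every poset built from their seven base posets by their two operations. By \eqref{lb}, and since $e\le\lambda$, every bounded poset of that class may be used as a factor in (ii). For example, take any $R(\Phi_1,\dots,\Phi_r)$ and place three incomparable elements inside each of its cover relations. The resulting poset $P$ has $La(n,P)=(3r+o(1))M$.

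Bukh stated his conjecture with the error term $O(1/n)$, which is correct for trees. The next result shows that in our class the exponent in \eqref{power} has to depend on the poset.

\begin{theorem}\label{error}
For $t\ge2$, let $P_t=R\bigl((x_1\vee\dots\vee x_t)\wedge(y_1\vee\dots\vee y_t)\bigr)$. For large $n$,
\[
La(n,P_t)\ge\Bigl(1+\frac14n^{-4t/(t^2-1)}\Bigr)\binom{n}{\lfloor n/2\rfloor}.
\]
\end{theorem}

\begin{proof}
We use the deletion method. Put $k=\lfloor n/2\rfloor$ and $p=n^{-4t/(t^2-1)}$. Take all sets of size $k$, and take each set of size $k+1$ independently with probability $p$.

In a copy of $P_t$ on these two levels, each of the $t^2$ upper sets is the union of two of the $2t$ lower sets. The lower sets can be listed so that each one after the first differs from a specified earlier one by an exchange of elements. Hence there are at most $Mn^{4t-2}$ possible copies. The expected number that appear is at most $Mn^{4t-2}p^{t^2}=pM/n^2$. The expected number of chosen sets of size $k+1$ is at least $pM/2$. Deleting one upper set from each copy leaves at least $pM/4$ of them on average.
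\end{proof}

\begin{remark}
Apart from the size of the error term, Theorem \ref{main} contains the three results below. For the first and the third, use Lemma \ref{trees}. The third now holds for all graded tree posets of every height, and for copies that are also induced. For the second, take $\Phi=\Psi_m$ with $m$ large.

Our class is larger than Lu's already in height two. This can be seen with the theta graphs that Axenovich \cite{Axe} used in the hypercube. In the Hasse diagram of $R(\Psi_m)$, two maximal elements are joined by at most two paths of length four. Now take the conjunction of $(a_1\vee a_2)\wedge(b_1\vee b_2\vee b_3)$ and $(c_1\wedge c_2)\vee(d_1\wedge d_2\wedge d_3)$. Its poset has two minimal elements joined by three such paths, and also two maximal elements joined by three such paths. So neither it nor its dual is covered by Theorem \ref{luthm}.
\end{remark}

\begin{theorem}[Bukh \cite{Bukh}; Boehnlein, Jiang \cite{BJ}]
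If $P$ has height $h\ge2$ and its Hasse diagram is a tree, then $La(n,P)$ and $La^*(n,P)$ are both $(h-1+o(1))M$.
\end{theorem}

\begin{theorem}[Lu \cite{Lu}]\label{luthm}
Let $P$ have height two. Suppose that it has a copy among the edges of a $k$-partite $k$-uniform hypergraph and their subsets of size $k-1$. Then $La(n,P)=(1+o(1))M$.
\end{theorem}

\begin{theorem}[Gerbner, Methuku, Nagy, Patk\'os, Vizer \cite{GMNPV}]
Let $P$ be a tree poset of height $h=2$, or a tree poset of height $h=3$ with a least or a greatest element. The largest family with no rank-preserving copy of $P$ has size $(h-1+o(1))M$.
\end{theorem}

\end{document}
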